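\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\tors}{\mathrm{tors}}

\numberwithin{equation}{section}

\begin{document}

\title[Torsion of elliptic curves with rational $j$-invariant]{A parity argument for the torsion of elliptic curves with rational $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu\v{z}vi\'c classified the torsion groups of elliptic curves with rational $j$-invariant over number fields of prime degree. We give a short proof of his theorem. The main step is that, over a field of odd degree, a quadratic twist of a rational elliptic curve with a torsion point of order greater than $2$ is itself defined over $\Q$: the twisting character is the sign of a permutation. As a result, curves with rational $j$-invariant and curves defined over $\Q$ have the same torsion groups in every odd degree.
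\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The Mordell--Weil theorem implies that $E(K)_{\tors}$ is finite, and one would like to list the groups that arise when the degree $d=[K:\Q]$ is fixed. We write $C_n$ for the cyclic group of order $n$. Three versions of the problem are relevant here.

\begin{enumerate}
\item $\Phi(d)$ is the set of groups $E(K)_{\tors}$, up to isomorphism, with $[K:\Q]=d$ and $E/K$ arbitrary. Mazur \cite{Maz} found $\Phi(1)$. Kenku and Momose \cite{KM} and Kamienny \cite{Kam} found $\Phi(2)$.

\item $\Phi_{\Q}(d)$ is the subset coming from curves defined over $\Q$. It is known for all prime degrees, by work of Najman \cite{Naj} for $d=2,3$, of Gonz\'alez-Jim\'enez \cite{GJ} for $d=5$, and of Gonz\'alez-Jim\'enez and Najman \cite{GN} for the larger primes.

\item $\Phi_{j\in\Q}(d)$ is the intermediate set coming from curves with $j(E)\in\Q$. Gu\v{z}vi\'c \cite{Guz} found it for prime $d$, and Cremona and Najman \cite{CN} treated the degrees with no prime factor $\le 7$. Propp \cite{Pro} and Bourdon, Gill, Rouse and Watson \cite{BGRW} studied the degrees of torsion points on these curves. The classification in odd prime degree was extended to $\Q$-curves in \cite{CN} and by Novak \cite{Nov}. All of these papers draw on the classification of Galois images of elliptic curves over $\Q$.
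\end{enumerate}

Our purpose is to give a simpler proof of the following theorem, which contains Theorems 1.1--1.4 of \cite{Guz}.

\begin{theorem}[Gu\v{z}vi\'c]\label{thm:main}
For a prime $p$ we have
\[
\Phi_{j\in\Q}(p)=
\begin{cases}
\Phi(1), & p\ge 7,\\
\Phi_{\Q}(5), & p=5,\\
\Phi_{\Q}(3), & p=3,\\
\Phi_{\Q}(2)\cup\{C_{13}\}, & p=2.
\end{cases}
\]
Moreover, if $[K:\Q]=p$ and an elliptic curve $E/K$ with $j(E)\in\Q$ has a $K$-rational point of order $n$, then $C_n$ belongs to this set.
\end{theorem}

We call $E/K$ a \emph{base change} if it is isomorphic over $K$ to a curve defined over $\Q$. All odd primes are handled at once by the next result, which appears to be new in this generality. Its proof uses no classification theorem.

\begin{theorem}\label{thm:odd}
Let $d=[K:\Q]$ be odd and let $E/K$ be an elliptic curve with $j(E)\in\Q$. Then $E$ is a base change, or $E(K)_{\tors}$ is one of $C_1$, $C_2$, $C_3$, $C_2\oplus C_2$. Consequently $\Phi_{j\in\Q}(d)=\Phi_{\Q}(d)$ for every odd $d$.
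\end{theorem}

Here is the idea. If $j(E)\ne 0,1728$, then $E$ is the twist of a curve $E'/\Q$ by a quadratic character $\chi$ of $\Gal(\Qbar/K)$, and $E$ is a base change as soon as $\chi$ extends to a quadratic character of $\Gal(\Qbar/\Q)$. Take a point of $E(K)$ whose order is $4$ or an odd prime, and view it as a point $P$ of $E'$. The group $\Gal(\Qbar/\Q)$ permutes the conjugates of $\pm P$. We show that for odd $d$ the sign of this permutation extends $\chi$. The cases $j=0,1728$ and $d=2$ need only short additional arguments.

The passage to $E'$ is taken from \cite{Guz}. So is the aim of showing that $E$ is a base change: this is done there for points of order $5$ and $7$ in most prime degrees, using the tables of \cite{GN}, and a similar step appears in \cite{CN}. The other candidate groups are eliminated in \cite{Guz} one at a time. That proof calls on the Mazur--Kenku isogeny theorem, the known mod $\ell$ and $2$-adic Galois images, the torsion of rational curves over quartic and sextic fields, the classification of CM torsion, and computer calculations. The proof below does not invoke these. The results it quotes, Theorems \ref{thm:Q}--\ref{thm:chou}, are all inputs to \cite{Guz} as well.

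\section{Notation and auxiliary results}

For odd $p$, the first theorem is needed only to put the equality $\Phi_{j\in\Q}(p)=\Phi_{\Q}(p)$ in the form of Theorem \ref{thm:main}. The other two are used only for $p=2$.

\begin{theorem}[\cite{Maz}, \cite{Naj}, \cite{GJ}, {\cite[Corollary 7.3]{GN}}]\label{thm:Q}
We have
\begin{align*}
\Phi(1)&=\{C_n : n=1,\dots,10,12\}\cup\{C_2\oplus C_{2n} : n=1,\dots,4\},\\
\Phi_{\Q}(2)&=\Phi(1)\cup\{C_{15},\ C_{16},\ C_2\oplus C_{10},\ C_2\oplus C_{12}\}\\
&\qquad\qquad\cup\{C_3\oplus C_3,\ C_3\oplus C_6,\ C_4\oplus C_4\},\\
\Phi_{\Q}(3)&=\Phi(1)\cup\{C_{13},\ C_{14},\ C_{18},\ C_{21},\ C_2\oplus C_{14}\},\\
\Phi_{\Q}(5)&=\Phi(1)\cup\{C_{11},\ C_{25}\},
\end{align*}
and $\Phi_{\Q}(p)=\Phi(1)$ for every prime $p\ge 7$.
\end{theorem}

\begin{theorem}[Kenku, Momose \cite{KM}, Kamienny \cite{Kam}]\label{thm:KKM}
The set $\Phi(2)$ consists of the groups listed above for $\Phi_{\Q}(2)$ and the groups $C_{11}$, $C_{13}$, $C_{14}$, $C_{18}$.
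\end{theorem}

\begin{theorem}[Chou {\cite[Proposition 5.3]{Cho}}]\label{thm:chou}
Some elliptic curve over $\Q$ has a point of order $13$ over a cyclic quartic field.
\end{theorem}

\subsection*{Galois representations and quadratic twists}
Put $G_K=\Gal(\Qbar/K)$. For an elliptic curve $E/K$, let $\rho_{E,m}\colon G_K\to\Aut(E[m])\cong\GL_2(\Z/m\Z)$ be the action on the $m$-torsion. By the Weil pairing, $\det\rho_{E,m}$ is the mod $m$ cyclotomic character. In particular $K(E[m])$ contains a primitive $m$-th root of unity $\zeta_m$.

Let $E'\colon y^2=x^3+Ax+B$ be an elliptic curve over $\Q$. We say that $E/K$ is a \emph{quadratic twist} of $E'$ if it has a model $y^2=x^3+Ac^2x+Bc^3$ with $c\in K^\times$, where $c$ may be a square. The \emph{character} of the twist is the map $\chi\colon G_K\to\{\pm1\}$ given by $\chi(\sigma)=\sigma(\sqrt c)/\sqrt c$. We use the isomorphism $(x,y)\mapsto(x/c,\,y/(c\sqrt c))$ from $E$ to $E'$ to identify
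\begin{equation}\label{eq:twist}
E(K)=\{P\in E'(\Qbar) : \sigma P=\chi(\sigma)P \text{ for all } \sigma\in G_K\}.
\end{equation}
If $\chi$ extends to a continuous character $G_{\Q}\to\{\pm1\}$, then $c$ is a rational number times a square in $K$, and so $E$ is a base change. Every $E/K$ with $j(E)\in\Q\setminus\{0,1728\}$ is a quadratic twist of a curve over $\Q$; see \cite[\S X.5]{Sil}.

\subsection*{The invariants $0$ and $1728$}
If $j(E)=1728$, write $E\colon y^2=x^3+ax$ with $a\in K^\times$, and put $D=-1$ and $\theta(x,y)=(-x,\zeta_4y)$. If $j(E)=0$, write $E\colon y^2=x^3+b$ with $b\in K^\times$, and put $D=-3$ and $\theta(x,y)=(\zeta_3x,y)-(\zeta_3^2x,y)$. In both cases $\theta$ is an endomorphism of $E$ with $\theta^2=D$. Let $F=\Q(\sqrt D)$. For $P\in E(K)$ and $\sigma\in G_K$, the formulas give
\begin{equation}\label{eq:theta}
\sigma(\theta P)=
\begin{cases}
\theta P, & \sigma \text{ trivial on } F,\\
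-\theta P, & \text{otherwise.}
\end{cases}
\end{equation}

\section{Lemmas for the classification of \texorpdfstring{$\Phi_{j\in\Q}(p)$}{the torsion groups}}

The first lemma carries the proof. Using a permutation sign to extend a quadratic character from a subgroup of odd index is a form of the classical transfer argument of group theory; compare the lemmas of Gauss and Zolotarev on the Legendre symbol.

\begin{lemma}\label{lem:parity}
Let $m$ be $4$ or an odd prime, let $G\le\GL_2(\Z/m\Z)$ contain $-I$, and let $P\in(\Z/m\Z)^2$ have order $m$. Suppose that the orbit $\Omega=GP$ consists of an odd number of pairs $\{Q,-Q\}$. Then every $g\in G$ that fixes $P$ is an even permutation of $\Omega$.
\end{lemma}

\begin{proof}
Call the subgroups $\langle Q\rangle$ with $Q\in\Omega$ \emph{lines}. The map $\{Q,-Q\}\mapsto\langle Q\rangle$ is a surjection of transitive $G$-sets, so its fibres have equal size. Hence the number of lines is odd.

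Distinct lines intersect trivially. This is clear for prime $m$. For $m=4$, an element of order $2$ lies in exactly two cyclic subgroups of order $4$. So if two distinct lines met nontrivially, then by transitivity each line would meet exactly one other line nontrivially, and the number of lines would be even.

Suppose that $g$ fixes $P$ and is odd on $\Omega$. The involution $-I$ commutes with $g$, so it permutes the cycles of $g$. If it preserved none of them, the cycles would fall into pairs of equal length and $g$ would be even. Thus some cycle contains both $Q$ and $-Q$ for some $Q\in\Omega$. A suitable power $h$ of $g$ then satisfies
\[
hP=P,\qquad hQ=-Q.
\]
Since $m>2$, the lines $\langle P\rangle$ and $\langle Q\rangle$ are distinct. Hence $P,Q$ is a basis of $(\Z/m\Z)^2$, and $h^2=I$. An involution of a set of odd size has an odd number of fixed points, so $h$ preserves a third line $\langle R\rangle$. Writing $R$ in the basis $P,Q$, we find
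\[
R+hR\in\langle R\rangle\cap\langle P\rangle=0,\qquad
R-hR\in\langle R\rangle\cap\langle Q\rangle=0.
\]
Thus $2R=0$, which is impossible because $R$ has order $m$.
\end{proof}

The other two lemmas concern $j=0$ and $j=1728$, where a twist need not be quadratic. The next one is an easy case of the relation between CM torsion and roots of unity studied by Aoki \cite{Aok} and by Bourdon, Clark and Stankewicz \cite{BCS}. We write $\varphi$ for Euler's function.

\begin{lemma}\label{lem:cm}
Let $j(E)\in\{0,1728\}$ and let $P\in E(K)$ have order $m=\ell^k>1$, where $\ell\nmid 2D$ is prime. Suppose that $F\not\subseteq K$ or that $D$ is not a square modulo $\ell$. Then $\varphi(m)$ divides $[K:\Q]$.
\end{lemma}

\begin{proof}
Let $R=(m/\ell)P$, and suppose that $\theta R=\lambda R$ with $\lambda\in\Z$. Then $\lambda^2\equiv D\pmod \ell$, so $F\not\subseteq K$ by hypothesis. But $\theta R=\lambda R$ is a $K$-rational point of order $\ell$, which contradicts \eqref{eq:theta}.

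Hence $R,\theta R$ is a basis of $E[\ell]$, and so $P,\theta P$ is a basis of $E[m]$. Both points are defined over $KF$, which therefore contains $F(\zeta_m)$. This field is $\Q(\zeta_{3m})$ or $\Q(\zeta_{4m})$ and has degree $2\varphi(m)$, while $[KF:\Q]$ divides $2[K:\Q]$.
\end{proof}

\begin{lemma}\label{lem:twist}
An elliptic curve $E/K$ is a quadratic twist of a curve over $\Q$ in each of the following cases:
\begin{enumerate}
\item $j(E)=1728$ and $4$ divides $|E(K)_{\tors}|$;
\item $j(E)=0$ and $E(K)$ has a point of order $2$ or $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $a$ or $-a$ is a square in $K$. If $-a$ is not, then $(0,0)$ is the only point of order $2$ in $E(K)$, so $(0,0)=2P$ for some $P=(x,y)\in E(K)$. The duplication formula $x(2P)=(x^2-a)^2/(4y^2)$ gives $a=x^2$.

(2) It suffices to show that $b$ is a rational number times a cube in $K$. A point $(x,0)$ of order $2$ gives $b=(-x)^3$. Now let $P\in E(K)$ have order $9$. Put $R=3P$ if $3\theta P\neq O$, and $R=\theta P$ otherwise. In both cases $3R=O$ and $\theta R\ne O$. Every $\sigma\in G_K$ sends $R$ to $\pm R$ by \eqref{eq:theta}, so $x=x(R)$ lies in $K$. Also $x\ne0$, since $\theta$ kills the points $(0,\pm\sqrt b)$. The $3$-division polynomial is $3x(x^3+4b)$, so $b=-x^3/4$.
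\end{proof}

\section{\texorpdfstring{$[K:\Q]$}{[K:Q]} odd}

Throughout this section $K$ has odd degree $d$.

\begin{theorem}\label{thm:descent}
Let $E/K$ be a quadratic twist of an elliptic curve $E'/\Q$. If $E(K)$ has a torsion point of order greater than $2$, then $E$ is a base change.
\end{theorem}

\begin{proof}
Some multiple $P$ of the given point has order $m$ equal to $4$ or to an odd prime. View $P$ in $E'[m]$ by \eqref{eq:twist}, and put
\[
\rho=\rho_{E',m},\qquad G=\{\pm I\}\,\rho(G_{\Q}),\qquad \Omega=GP.
\]
The group $G_{\Q}$ permutes the pairs $\{Q,-Q\}\subseteq\Omega$ transitively, and $G_K$ preserves $\{P,-P\}$. So the number of pairs divides $d$ and is odd.

Let $\sgn\colon G\to\{\pm1\}$ be the sign of the action on $\Omega$. Since $-I$ acts as one transposition on each pair, $\sgn(-I)=-1$. Let $\chi$ be the character of the twist and let $\sigma\in G_K$. The element $\chi(\sigma)\rho(\sigma)$ of $G$ fixes $P$, so Lemma \ref{lem:parity} gives
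\[
1=\sgn\bigl(\chi(\sigma)\rho(\sigma)\bigr)=\chi(\sigma)\sgn\bigl(\rho(\sigma)\bigr).
\]
Thus $\sgn\circ\rho\colon G_{\Q}\to\{\pm1\}$ extends $\chi$, and $E$ is a base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Suppose that $E$ is not a base change, and let $T=E(K)_{\tors}$. If $E$ is a quadratic twist of a curve over $\Q$, then $T\subseteq E[2]$ by Theorem \ref{thm:descent}.

Otherwise $j(E)\in\{0,1728\}$. As $d$ is odd, $F\not\subseteq K$, and Lemma \ref{lem:cm} shows that every prime factor of $|T|$ divides $2D$. If $j(E)=1728$, then $|T|\le2$ by Lemma \ref{lem:twist}(1). If $j(E)=0$, then $T\subseteq E[3]$ by Lemma \ref{lem:twist}(2), and $|T|\le3$ because $\zeta_3\notin K$. This proves the first assertion.

The four exceptional groups occur over $\Q$, so it remains to recall why $\Phi(1)\subseteq\Phi_{\Q}(d)$. Let $E_0/\Q$ be an elliptic curve. Its torsion points have bounded height, so by Northcott's theorem those of degree at most $d$ generate a number field $M$. Choose a prime $q$ unramified in $M$. The field $K_0=\Q(q^{1/d})$ has degree $d$ and is totally ramified at $q$. Hence $K_0\cap M=\Q$ and $E_0(K_0)_{\tors}=E_0(\Q)_{\tors}$.
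\end{proof}

\section{\texorpdfstring{$[K:\Q]=2$}{[K:Q]=2}}

\begin{theorem}\label{thm:two}
We have $\Phi_{j\in\Q}(2)=\Phi_{\Q}(2)\cup\{C_{13}\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:KKM}, we must exclude $C_{11}$, $C_{14}$, $C_{18}$ and realize $C_{13}$. Let $K$ be a quadratic field and let $E/K$ have $j(E)\in\Q$. Suppose that $E(K)_{\tors}$ is $C_{11}$, $C_{14}$ or $C_{18}$, and take $P\in E(K)$ of order $m=11$, $7$ or $9$ respectively. The group $(\Z/m\Z)^\times$ is cyclic of order $2r$, with $r\in\{3,5\}$.

Since $-1$ is not a square modulo $11$, $7$ or $3$, Lemma \ref{lem:cm} excludes $j(E)=1728$. Since $-3$ is not a square modulo $11$, it also excludes $j(E)=0$ when $m=11$. So if $j(E)=0$, then $E(K)$ has a point of order $2$ and Lemma \ref{lem:twist}(2) applies. In every case, therefore, $E$ is a quadratic twist of some $E'/\Q$. Let $\chi$ be its character and view $P$ in $E'[m]$.

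Fix $\tau\in G_{\Q}$. As $G_K$ is normal in $G_{\Q}$, each $\sigma\in G_K$ multiplies $P$ by $\chi(\sigma)$ and $\tau P$ by $\chi(\tau^{-1}\sigma\tau)$. Suppose that these two signs differ for some $\sigma$. Since $m$ is odd, $\langle P\rangle\cap\langle\tau P\rangle=0$, so $P,\tau P$ is a basis of $E'[m]$. Then $\det\rho_{E',m}$ takes only the values $\pm1$ on $G_K$. This is impossible, because the cyclotomic character takes $[K(\zeta_m):K]\ge r\ge3$ values there.

So the signs always agree, and $\tau P\in E(K)$ by \eqref{eq:twist}. Since $E(K)_{\tors}$ is cyclic, $\tau P\in\langle P\rangle$. As $\tau$ was arbitrary, $G_{\Q}$ acts on $\langle P\rangle$ through a character $\psi\colon G_{\Q}\to(\Z/m\Z)^\times$, and $\psi$ extends $\chi$. The character $\psi^r$ has values in $\{\pm1\}$ and extends $\chi^r=\chi$. Hence $E$ is a base change, contrary to Theorem \ref{thm:Q}.

We realize $C_{13}$ as in \cite{Guz}. By Theorem \ref{thm:chou}, some $E'/\Q$ has a point $R$ of order $13$ over a cyclic quartic field $L$. Let $K$ be the quadratic subfield of $L$ and let $s$ generate $\Gal(L/K)$. At least one of $R+sR$ and $R-sR$ is nonzero, and so has order $13$. The first lies in $E'(K)$. By \eqref{eq:twist}, the second is a $K$-rational point of the twist of $E'$ by the character of $L/K$. By Theorem \ref{thm:KKM}, one of these two curves has torsion group $C_{13}$ over $K$.
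\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula for $\Phi_{j\in\Q}(p)$ follows from Theorems \ref{thm:odd} and \ref{thm:Q} when $p$ is odd, and it is Theorem \ref{thm:two} when $p=2$. The lists in Theorem \ref{thm:Q} show that each of the four sets is closed under passing to cyclic subgroups. This gives the assertion about points of order $n$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:descent} uses no arithmetic of $\Q$. It applies unchanged to any extension $K/k$ of odd degree in characteristic $0$. The example with a point of order $13$ shows that the hypothesis on the degree cannot be dropped.
\end{remark}

\end{document}
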